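\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\newlist{enumth}{enumerate}{1}
\setlist[enumth]{label=\emph{(\arabic*)},itemsep=4pt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcE}{\mathscr{E}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Independent sets in jacobian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Forey, Fres\'an, Kowalski and Wigderson asked whether jacobian graphs
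  with $v$ vertices have independence number $O(v^{3/4-\eps})$. We show
  that, over every extension of even degree of the base field, the
  independence number has order exactly $v^{3/4}$. Thus Hoffman's bound
  can be attained in order of magnitude although the spectrum is
  semicircular. We prove analogous results in every genus, and find the
  same obstruction in all algebraic families of $C_4$-free graphs whose
  edges form a geometrically irreducible variety.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{short} and \cite{jac}, Forey, Fres\'an, Kowalski and Wigderson
constructed $K_{2,3}$-free graphs with $v$ vertices and degree about
$\sqrt v$ whose eigenvalues follow the semicircle law. One of their
motivations comes from Ramsey theory. The size of the eigenvalues bounds
the independence number of such a graph by $O(v^{3/4})$, and this is the
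true order for the classical polarity graphs~\cite{mw}, whose spectrum is
atomic. They hoped that a continuous spectrum would produce extra
cancellation, and hence a smaller exponent
\cite[\S\,2.3]{short}. An exponent below $2/3$ for $C_4$-free graphs would
improve on the lower bounds of Bohman--Keevash~\cite{bk} and
Mubayi--Verstra\"ete~\cite{mv} for the Ramsey number $r(C_4,K_t)$.

Accordingly, \cite[Question\,1.3]{jac} asks for the independence number of
jacobian graphs, and in particular whether it is always
$O(v^{3/4-\eps})$ for some $\eps>0$. We determine its order of magnitude
over all extensions of even degree, and find that the answer is no.

We fix the following data:
\begin{itemize}
\item a finite field $k$, whose extension of degree $n$ inside an
  algebraic closure $\bar k$ is written $k_n$;
\item a smooth projective geometrically connected curve $C$ of genus $g$
  over $k$;
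\item an effective divisor $\mfm$ and a divisor $\delta$ of degree $1$ on
  $C$, both defined over $k$ and with disjoint supports.
\end{itemize}
Let $J_\mfm$ be the generalized jacobian, and let
$i\colon C\setminus\mfm\to J_\mfm$ send $P$ to the class of $P-\delta$. We
put $S_n=i((C\setminus\mfm)(k_n))$.

\begin{definition}
  The \emph{jacobian graph} $\Gamma_n(C,\mfm)$ has the elements of
  $J_\mfm(k_n)$ as vertices, two of them being adjacent when their sum
  lies in $S_n$. As in~\cite{jac}, loops are disregarded in the definition
  of the independence number $\alpha$. A \emph{hole} in a graph is a pair
  $(A,B)$ of sets of vertices such that no edge or loop joins $A$ to $B$.
\end{definition}

Throughout, $q=|k_n|$, and $v$ is the number of vertices of the graph under
discussion. The graphs of \cite[Th.\,1.2]{jac} are those for which
\begin{equation}\label{eq-dim2}
  g=2\text{ and }\mfm=0,\qquad\text{or}\qquad g=1\text{ and }\deg(\mfm)=2.
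\end{equation}

\begin{theorem}\label{th-main}
  Assume that \eqref{eq-dim2} holds. The following estimates are valid as
  $q\to+\infty$, uniformly in $(k,C,\mfm,\delta)$.
  \begin{enumth}
  \item If $n$ is even, then
    \[
      \bigl(\tfrac14+o(1)\bigr)v^{3/4}\leq\alpha(\Gamma_n(C,\mfm))
      \leq(2+o(1))v^{3/4}.
    \]
  \item If $n$ is divisible by $3$, and if $k$ has odd characteristic in
    case $\mfm$ is a double point, then
    \[
      \alpha(\Gamma_n(C,\mfm))\geq\bigl(\tfrac12+o(1)\bigr)v^{2/3}.
    \]
  \end{enumth}
  The same bounds hold for the graphs $\Gamma_K(k_n)$ and $\Gamma_B(k_n)$
  of~\cite{short}, in characteristic at least $3$ and at least $7$
  respectively.
\end{theorem}

For instance, take $C$ of genus $2$ and $\delta$ a rational Weierstrass
point. By \cite[Th.\,1.2]{jac}, the graphs $\Gamma_{2n}(C,0)$ are
$K_{2,3}$-free and nearly Ramanujan, and their limiting spectrum is
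semicircular. Nevertheless, their independence number is within a factor
$8+o(1)$ of Hoffman's bound.

In higher genus, the eigenvalues bound the density of an independent set,
or of the smaller side of a hole, by $O(q^{-1/2})$. This too is often
sharp. For a hyperelliptic curve with involution $\iota$, we call
\emph{center} the common value of $i(P)+i(\iota P)$.

\begin{theorem}\label{th-genus}
  Let $g\geq2$ and $\mfm=0$, and let $q$ be large enough in terms of $g$.
  The following hold, with implicit constants depending only on $g$.
  \begin{enumth}
  \item Every hole $(A,B)$ in $\Gamma_n(C,0)$ satisfies
    $\min(|A|,|B|)\ll vq^{-1/2}$. If $n$ is even, there is a hole with
    $\min(|A|,|B|)\gg vq^{-1/2}$.
  \item Let $n$ be even and $C$ hyperelliptic. If $g$ is odd, assume that
    the center lies in $2J_0(k_{n/2})$. Then
    $\alpha(\Gamma_n(C,0))\asymp vq^{-1/2}$.
  \item If $n$ has an odd divisor $m$ with $3\leq m\leq 2g-1$, then
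    \[
      \alpha(\Gamma_n(C,0))\gg vq^{-1/2-1/(2m)}.
    \]
  \end{enumth}
\end{theorem}

The independent set in Theorem~\ref{th-main}\,(1) is made of vertices that
are adjacent to their own Galois conjugate. This idea does not depend on
the group structure. Let $V$ be a quasi-projective variety over $k$, and
let $R\subset V\times V$ be a locally closed subvariety which is stable
under the exchange of the factors and not contained in the diagonal. Write
$\Gamma_n(V,R)$ for the graph on $V(k_n)$ in which $x$ and $y$ are adjacent
when $(x,y)\in R(k_n)$. For a graph $\Gamma$, let $\Gamma[\rho]$ be the
random induced subgraph that keeps each vertex independently with
probability $\rho$.

\begin{theorem}\label{th-algebraic}
  Suppose that $R$ is geometrically irreducible. Let $n$ tend to infinity
  through even integers for which $\Gamma=\Gamma_n(V,R)$ is $C_4$-free, and
  let $e$ be the number of edges of $\Gamma$ that are not loops.
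  \begin{enumth}
  \item We have $\alpha(\Gamma)\geq(1+o(1))\sqrt{e/2}$.
  \item Uniformly for $1/v\leq\rho\leq1$, we have
    $\mathbf{E}\,\alpha(\Gamma[\rho])\gg(\rho v)^{2/3}$. In particular,
    $\alpha(\Gamma)\gg v^{2/3}$.
  \end{enumth}
  The conclusion of \emph{(2)} also holds for the graphs in
  Theorem~\ref{th-main}\,\emph{(1)}.
\end{theorem}

\begin{remark}
  We comment on the scope and the origins of these results.
  \begin{enumerate}[itemsep=4pt]
  \item The last part of \cite[Question\,1.3]{jac} asks whether
    \emph{some} infinite sequence of jacobian graphs has independence
    number $O(v^{3/4-\eps})$. We do not settle this, and we do not improve
    any Ramsey bound. Theorem~\ref{th-main} shows that the data defining
    such a sequence cannot descend to a subfield of index $2$ infinitely
    often. To get below the exponent $2/3$, subfields of index $3$ must be
    avoided too, apart from the excluded case in characteristic $2$. Our
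    constructions say nothing over prime fields.

  \item Theorem~\ref{th-algebraic} gives a common source for the two
    exponents discussed in \cite[\S\,2.3]{short}. Part~(1) gives $3/4$ when
    $e\asymp v^{3/2}$. Part~(2) shows that the random sampling used
    in~\cite{mv} cannot give less than $2/3$, in expectation, for any of
    these graphs. Hence an argument that does better, starting from such a
    family, has to fail over extensions of even degree.

  \item The closest earlier results concern projective planes. Mubayi and
    Williford~\cite{mw} proved that the Erd\H os--R\'enyi polarity graph
    has independence number of order $v^{3/4}$; see also~\cite{mps}. Tait
    and Timmons~\cite{tt} extended this to other families of polarity
    graphs. Subfields play a role in several of those constructions.
    Lemma~\ref{lm-involution} below is an abstract form of the classical
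    fact that the points and tangents of a Hermitian curve form an induced
    matching in the incidence graph of the plane.

  \item The proofs are short, and the constructions are explicit. The deep
    inputs are the Riemann hypothesis over finite fields, which is used
    for counting points and bounding character sums, and the Sidon
    property proved in~\cite{ffk}.
  \end{enumerate}
\end{remark}

\subsection*{Notation}
We write $f\ll h$, $h\gg f$ or $f=O(h)$ when $|f|$ is bounded by a constant
multiple of $h$, and $f\asymp h$ when $f\ll h\ll f$. The class of a divisor
$D$ of degree $0$ is $[D]$. Linear equivalence of divisors is denoted by
$\sim$, and $h^0(D)$ is the dimension of the Riemann--Roch space of $D$.

\section{Sum graphs: spectrum and traces}

Let $S$ be a non-empty subset of a finite abelian group $G$. The sum graph
$\Gamma(G,S)$ is the graph on $G$ in which $x$ and $y$ are adjacent when
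$x+y\in S$. We first record the form of the expander mixing lemma and of
Hoffman's bound that we need.

\begin{proposition}\label{pr-spectral}
  Suppose that $|\sum_{s\in S}\chi(s)|\leq\lambda$ for every non-trivial
  character $\chi$ of $G$. Then every hole $(A,B)$ satisfies
  $\sqrt{|A||B|}\leq\lambda|G|/|S|$, and
  \[
    \alpha(\Gamma(G,S))\leq(\lambda+1)\frac{|G|}{|S|}.
  \]
\end{proposition}

\begin{proof}
  Let $N(A,B)$ count the pairs $(x,y)\in A\times B$ with $x+y\in S$. By
  orthogonality,
  \[
    N(A,B)=\frac1{|G|}\sum_\chi\sum_{x\in A}\chi(x)\sum_{y\in B}\chi(y)
    \sum_{s\in S}\overline{\chi(s)}.
  \]
  We separate the trivial character, and apply the Cauchy--Schwarz
  inequality and Parseval's formula to the rest. This gives
  \[
    N(A,B)\geq\frac{|A||B||S|}{|G|}-\lambda\sqrt{|A||B|}.
  \]
  For a hole, the left-hand side is $0$. For an independent set $I$, only
  loops contribute to $N(I,I)$, which is therefore at most $|I|$.
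\end{proof}

For the rest of this section, let $m\geq2$ and let $\sigma$ be an
automorphism of $G$ with $\sigma^m=1$ and $\sigma(S)=S$. We write
$G^\sigma$ and $S^\sigma$ for the sets of fixed points, and we assume that
the homomorphism
\[
  \Tr=1+\sigma+\cdots+\sigma^{m-1}\colon G\to G^\sigma
\]
is \emph{surjective}. Each of its fibers then has $\kappa=|G|/|G^\sigma|$
elements.

\begin{definition}
  A pair $(U,U')$ of subsets of $G^\sigma$ is \emph{admissible} if one can
  attach to each $u\in U$ an element $s_u\in S$ in such a way that any
  $s\in S$ with $\Tr(s)\in u+U'$ is equal to $s_u$.
\end{definition}

\begin{lemma}\label{lm-admissible}
  Let $(U,U')$ be admissible.
  \begin{enumth}
  \item There is a hole $(A,B)$ in $\Gamma(G,S)$ with
    $|A|\geq\kappa|U|/2$ and $|B|=\lfloor\kappa|U'|/2\rfloor$.
  \item If $U=U'$, then $\alpha(\Gamma(G,S))\geq\kappa|U|/2$.
  \end{enumth}
\end{lemma}

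\begin{proof}
  Put $A_0=\Tr^{-1}(U)$ and $B_0=\Tr^{-1}(U')$. If $x\in A_0$ is adjacent
  to $y\in B_0$, then $s=x+y$ is an element of $S$ with trace in
  $\Tr(x)+U'$. Hence $y=s_{\Tr(x)}-x$. So each vertex of $A_0$ has at most
  one neighbor in $B_0$.

  (1) Let $B$ consist of the $\lfloor|B_0|/2\rfloor$ vertices of $B_0$ with
  the fewest neighbors in $A_0$. Together they have at most $|A_0|/2$
  neighbors in $A_0$. Remove these from $A_0$ to obtain $A$.

  (2) The graph induced on $A_0$ consists of disjoint edges, loops and
  isolated vertices. Discard one end of each edge that is not a loop.
\end{proof}

Following~\cite{ffk}, we say that $S$ is a \emph{symmetric Sidon set with
center $a$} if $S=a-S$ and if, for elements of $S$,
\begin{equation}\label{eq-sidon}
  s_1+s_2=s_3+s_4\neq a\quad\Longrightarrow\quad\{s_1,s_2\}=\{s_3,s_4\}.
\end{equation}

\begin{proposition}\label{pr-sidon}
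  Suppose that $S$ is a symmetric Sidon set with center $a\in G^\sigma$.
  \begin{enumth}
  \item If $m=2$, and $w$ is the number of $s\in S^\sigma$ with $2s=a$,
    then
    \[
      \alpha(\Gamma(G,S))\geq\tfrac14\kappa\,(|S^\sigma|-w).
    \]
  \item If $m=3$ and $a+S^\sigma$ meets $2G^\sigma$, then
    $\alpha(\Gamma(G,S))\geq\kappa/2$.
  \end{enumth}
\end{proposition}

\begin{proof}
  (1) The involution $s\mapsto a-s$ of $S^\sigma$ has $w$ fixed points. Let
  $U$ contain exactly one element of each orbit of size two, and no other
  element. Then $|U|=(|S^\sigma|-w)/2$ and $a\notin U+U$. Suppose that
  $s+\sigma s=u+u'$ with $s\in S$ and $u,u'\in U$. By~\eqref{eq-sidon}, $u$
  is equal to $s$ or to $\sigma s$. Since $\sigma$ fixes $u$, we get $s=u$.
  Thus $(U,U)$ is admissible, and Lemma~\ref{lm-admissible} applies.

  (2) Choose $s_0\in S^\sigma$ and $c\in G^\sigma$ with $2c=a+s_0$. If
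  $s\in S$ satisfies $\Tr(s)=2c$, then
  \[
    s+\sigma s=(a-\sigma^2s)+s_0,
  \]
  and all four terms lie in $S$. If both sides are equal to $a$, then
  $\sigma^2s=s_0$. Otherwise $s_0\in\{s,\sigma s\}$ by~\eqref{eq-sidon}. In
  both cases $s=s_0$, because $\sigma$ fixes $s_0$. Thus $(\{c\},\{c\})$ is
  admissible, and we apply Lemma~\ref{lm-admissible} again.
\end{proof}

\section{Jacobian graphs: dimension two}\label{sec-dim2}

We begin with facts that are also used in the next section. Suppose that
either \eqref{eq-dim2} holds, or $g\geq2$ and $\mfm=0$. The map $i$ is then
injective. By Weil's theorems,
\begin{equation}\label{eq-counts}
  |S_n|=q+O(q^{1/2}),\qquad
  |J_\mfm(k_n)|=q^{\dim J_\mfm}\bigl(1+O(q^{-1/2})\bigr),
\end{equation}
with implicit constants depending only on $g$ (see
\cite[\S\,3]{ffk}). The Riemann hypothesis for Hecke $L$-functions of
curves (see \cite[Ch.\,9]{rosen}) gives
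\begin{equation}\label{eq-weil}
  \Bigl|\sum_{s\in S_n}\chi(s)\Bigr|\leq(2g-2+\deg\mfm)\,q^{1/2}
\end{equation}
for every non-trivial character $\chi$ of $J_\mfm(k_n)$.

Given a divisor $m\geq2$ of $n$, we set
\[
  k'=k_{n/m},\qquad r=|k'|=q^{1/m},\qquad G=J_\mfm(k_n),\qquad S=S_n,
\]
and we let $\sigma$ be the Frobenius relative to $k'$. Since all the data
are defined over $k$, we have $\sigma(S)=S$, $G^\sigma=J_\mfm(k')$ and
$S^\sigma=S_{n/m}$.

\begin{lemma}\label{lm-trace}
  \leavevmode
  \begin{enumth}
  \item The map $\Tr\colon G\to G^\sigma$ is surjective.
  \item Exclude the case where $\mfm$ is a double point and $k$ has
    characteristic $2$. If $r$ is large enough in terms of $g$, then
    $b+S^\sigma$ meets $2G^\sigma$ for every $b\in G^\sigma$.
  \end{enumth}
\end{lemma}

\begin{proof}
  (1) Since $J_\mfm$ is connected, Lang's theorem~\cite{lang} says that
  $\sigma^m-1$ is surjective on $J_\mfm(\bar k)$. This map factors as
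  $\Tr\circ(\sigma-1)$, so any $u\in G^\sigma$ can be written $\Tr(x)$ with
  $x\in J_\mfm(\bar k)$. Then $(\sigma^m-1)x=(\sigma-1)u=0$, so $x\in G$.

  (2) The group $J_\mfm$ is an abelian variety of dimension $g$, or an
  extension of an elliptic curve by a one-dimensional torus, or an
  extension of an elliptic curve by the additive group in odd
  characteristic. In each case it has at most $4^{g+1}$ geometric points
  killed by $2$, so $h=[G^\sigma:2G^\sigma]\leq4^{g+1}$. We detect
  $2G^\sigma$ with the characters of $G^\sigma/2G^\sigma$ and
  apply~\eqref{eq-counts} and~\eqref{eq-weil} over $k'$. The number of
  $s\in S^\sigma$ with $b+s\in2G^\sigma$ is then $r/h+O(r^{1/2})$, which is
  positive for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
  We have $v=(1+o(1))q^2$ by~\eqref{eq-counts}. The upper bound follows
  from Proposition~\ref{pr-spectral}, with $\lambda=2q^{1/2}$
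  by~\eqref{eq-weil}.

  Let $\iota$ be the hyperelliptic involution if $g=2$. If $g=1$ and
  $\mfm=P_1+P_2$, let $\iota$ be the involution $P\mapsto P_1+P_2-P$ of
  $C$. By \cite[Th.\,1]{ffk}, the image of $(C\setminus\mfm)(\bar k)$ is a
  symmetric Sidon set, whose center $a$ is the common value of
  $i(P)+i(\iota P)$. As $\iota$ is defined over $k$, we have
  $a\in J_\mfm(k)$, and $S$ is a symmetric Sidon set with center $a$. The
  equation $2i(P)=a$ means that $\iota P=P$, so it has at most $6$
  solutions.

  If $n$ is even, we take $m=2$. Then $\kappa=(1+o(1))q$ and
  $|S^\sigma|=(1+o(1))q^{1/2}$, so Proposition~\ref{pr-sidon}\,(1) gives
  an independent set of size $(\frac14+o(1))q^{3/2}$.

  If $3$ divides $n$, we take $m=3$. Then $\kappa=(1+o(1))q^{4/3}$. The
  hypothesis of Proposition~\ref{pr-sidon}\,(2) holds for large $q$ by
  Lemma~\ref{lm-trace}\,(2), and we obtain an independent set of size
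  $(\frac12+o(1))q^{4/3}$.

  Finally, $\Gamma_K(k_n)$ and $\Gamma_B(k_n)$ are the sum graphs on
  $G=k_n\times k_n$ defined by the curves $xy=1$ and $y=x^3$. Under our
  assumptions on the characteristic, these are symmetric Sidon sets with
  center $0$ whose non-trivial character sums are at most $2q^{1/2}$ in
  modulus (\cite[Th.\,1.1 and \S\,3]{short}). The trace is surjective, we
  have $w\leq1$, and $2G^\sigma=G^\sigma$. The same three steps therefore
  apply.
\end{proof}

\begin{remark}
  For $\Gamma_K$, the construction can be checked by hand. Let $k_n/k'$ be
  quadratic, and let $T\subset k'^{\times}$ contain exactly one of $u$ and
  $-u$ for each $u\neq0$. Consider the points $(x,y)$ with
  \[
    x+\sigma x=u,\qquad y+\sigma y=1/u,\qquad u\in T.
  \]
  If two of them, with parameters $u$ and $u'$, have sum $(t,1/t)$, then
  $t+\sigma t=u+u'\neq0$ and $1/t+1/\sigma t=1/u+1/u'$. It follows that
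  $t\,\sigma t=uu'$, so that $t=u=u'$. The two points are therefore
  conjugate to each other.
\end{remark}

\section{Jacobian graphs: arbitrary genus}

Now let $g\geq2$ and $\mfm=0$. We keep the notation $m$, $k'$, $r$ and
$\sigma$ of Section~\ref{sec-dim2}, and we fix a canonical divisor $K$
defined over $k$. By~\eqref{eq-counts}, we have $\kappa\asymp vr^{-g}$ for
large $r$. The role of the Sidon property is taken over by the residue
theorem.

\begin{lemma}\label{lm-residue}
  Let $P\in C(k')$, and let $F$ be an effective divisor of degree $2g-1-m$
  whose support does not contain $P$. If $Q\in C(k_n)$ satisfies
  \[
    \Tr(i(Q))=[K+P-F-m\delta],
  \]
  then $Q=P$.
\end{lemma}

\begin{proof}
  Put $D=Q+\sigma Q+\cdots+\sigma^{m-1}Q$. The assumption says that
  $D+F-P\sim K$. So $D+F-P$ is the divisor of a non-zero rational
  differential on $C_{\bar k}$. If $P$ were not in the support of $D$, this
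  differential would have a single pole, of order one, and its residues
  would not sum to zero. Hence $P=\sigma^jQ$ for some $j$. Since $\sigma$
  fixes $P$, this gives $Q=P$.
\end{proof}

We also need to know that the classes we use are numerous. For
$Y\subset C(k')$ and $0\leq j\leq g-1$, let $\mcE_j(Y)$ be the set of
effective divisors $E$ of degree $j$, supported on $Y$, with $h^0(E)=1$.
Distinct elements of $\mcE_j(Y)$ are not linearly equivalent.

\begin{lemma}\label{lm-count}
  Let $X$ and $Y$ be disjoint subsets of $C(k')$ with $|Y|\geq4g$, and let
  $0\leq j\leq g-1$.
  \begin{enumth}
  \item We have $|\mcE_j(Y)|\geq(|Y|/2)^j/j!$.
  \item The divisors $P-E$, for $P\in X$ and $E\in\mcE_j(Y)$, represent at
    least $|X||\mcE_j(Y)|/(2g-1)$ linear equivalence classes.
  \end{enumth}
\end{lemma}

\begin{proof}
  Let $E\in\mcE_j(Y)$. By the Riemann--Roch theorem,
  $h^0(K-E)=g-j\geq1$, and $h^0(E+Q)=1$ for every point $Q$ that is not a
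  base point of $|K-E|$. There are at most $2g-2$ such base points.

  (1) Build a divisor by adding points of $Y$ one at a time, keeping
  $h^0=1$. At each step there are at least $|Y|-(2g-2)\geq|Y|/2$ choices,
  and each divisor is obtained at most $j!$ times.

  (2) Fix $(P,E)$, and suppose that $P'-E'\sim P-E$ for another pair
  $(P',E')$. Then $P'+E\sim P+E'$. If $P'$ is not a base point of $|K-E|$,
  then $h^0(P'+E)=1$, so these two divisors are equal. As $P$ is not in the
  support of $E$, this forces $P'=P$. There are thus at most $2g-1$
  possibilities for $P'$, and each of them determines $E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-genus}]
  The upper bounds in (1) and (2) follow from
  Proposition~\ref{pr-spectral}, \eqref{eq-counts} and~\eqref{eq-weil}. For
  the lower bounds we construct admissible pairs. Since $m\leq2g-1$ in all
  cases, $r$ is large when $q$ is.

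  (1) Take $m=2$, and split $C(k')$ into two sets $X$ and $Y$ whose sizes
  differ by at most one. Put
  \begin{align*}
    U&=\{[K+P-E-(g+1)\delta]\,\mid\,P\in X,\ E\in\mcE_{g-2}(Y)\},\\
    U'&=\{[(g-1)\delta-E']\,\mid\,E'\in\mcE_{g-1}(Y)\}.
  \end{align*}
  By Lemma~\ref{lm-count}, both sets have $\gg r^{g-1}$ elements. For each
  $u\in U$, fix one pair $(P,E)$ that represents it, and set $s_u=i(P)$.
  Every element of $u+U'$ has the form $[K+P-F-2\delta]$, where $F=E+E'$ is
  effective, of degree $2g-3$ and supported on $Y$. By
  Lemma~\ref{lm-residue}, the pair $(U,U')$ is admissible.
  Lemma~\ref{lm-admissible}\,(1) gives a hole whose sides have size
  $\gg\kappa r^{g-1}\asymp v/r=vq^{-1/2}$.

  (2) Take $m=2$ again. Let $H$ be the class of the divisors $P+\iota P$,
  so that $K\sim(g-1)H$ and the center is $a=[H-2\delta]$. By assumption,
  there is $c\in G^\sigma$ with $2c=(g-2)a$. Let $X$ consist of one point
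  from each orbit of size two of $\iota$ on $C(k')$, and put $Y=\iota X$.
  These sets are disjoint, and $|X|=|Y|\gg r$ because $\iota$ has at most
  $2g+2$ fixed points. The set
  \[
    U=\{c+[P-E+(g-3)\delta]\,\mid\,P\in X,\ E\in\mcE_{g-2}(Y)\}
  \]
  has $\gg r^{g-1}$ elements by Lemma~\ref{lm-count}. As before, fix a pair
  $(P,E)$ representing each $u\in U$, and set $s_u=i(P)$. If $u'\in U$ is
  represented by $(P',E')$, then the relation $P'\sim H-\iota P'$ gives
  \begin{align*}
    u+u'&=[(g-2)H+P+P'-E-E'-2\delta]\\
        &=[K+P-(\iota P'+E+E')-2\delta].
  \end{align*}
  The divisor $\iota P'+E+E'$ is effective, of degree $2g-3$ and supported
  on $Y$. Hence $(U,U)$ is admissible by Lemma~\ref{lm-residue}, and
  Lemma~\ref{lm-admissible}\,(2) gives $\alpha\gg vq^{-1/2}$.

  (3) Let $j=(2g-1-m)/2$, an integer between $0$ and $g-2$. By
  Lemma~\ref{lm-trace}\,(2), applied with $b=[K-(2g-2)\delta]$, there are
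  $P\in C(k')$ and $c\in G^\sigma$ such that
  \[
    2c=[K+P-(2g-1)\delta].
  \]
  Put $Y=C(k')\setminus\{P\}$ and
  $U=\{c-[E-j\delta]\mid E\in\mcE_j(Y)\}$. Then $|U|\gg r^j$, and every
  element of $U+U$ has the form $[K+P-(E+E')-m\delta]$ with $E$ and $E'$ in
  $\mcE_j(Y)$. By Lemma~\ref{lm-residue}, the pair $(U,U)$ is admissible,
  with $s_u=i(P)$ for all $u$. Therefore
  \[
    \alpha(\Gamma_n(C,0))\gg\kappa r^j\asymp vr^{-(m+1)/2}
    =vq^{-1/2-1/(2m)}.\qedhere
  \]
\end{proof}

\begin{remark}
  For any modulus $\mfm$, the projection $J_\mfm\to J_0$ has connected
  kernel, so it is surjective on $k_n$-points, and it is compatible with
  the maps $i$. The inverse image of a hole is thus a hole of the same
  density. Consequently, the lower bound in Theorem~\ref{th-genus}\,(1)
  holds for all the graphs $\Gamma_n(C,\mfm)$ with $g\geq2$.
\end{remark}

\section{Complements on algebraic graphs}

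We now prove Theorem~\ref{th-algebraic}, starting from two combinatorial
lemmas.

\begin{lemma}\label{lm-involution}
  Let $\sigma$ be an automorphism of a finite $C_4$-free graph $\Gamma$
  with $\sigma^2=1$. Let $W$ be the set of vertices $x$ such that
  $\sigma x$ is distinct from $x$ and adjacent to $x$. Then
  $\alpha(\Gamma)\geq|W|/2$.
\end{lemma}

\begin{proof}
  Suppose that $x$ and $y$ in $W$ are adjacent, with
  $y\notin\{x,\sigma x\}$. Then $x$, $y$, $\sigma y$, $\sigma x$ are four
  distinct vertices, and they form a cycle in this order, which is
  impossible. So the only edges inside $W$, apart from loops, join a vertex
  to its image under $\sigma$. Keep one vertex from each orbit.
\end{proof}

\begin{lemma}\label{lm-sampling}
  Let $\Gamma$ have $v$ vertices and $e\geq1$ edges other than loops.
  Suppose that $\alpha(\Gamma)\geq c\sqrt e$ with $0<c\leq1$. Then, for
  $1/v\leq\rho\leq1$,
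  \[
    \mathbf{E}\,\alpha(\Gamma[\rho])\geq\tfrac12(c\rho v)^{2/3}.
  \]
\end{lemma}

\begin{proof}
  The function $f(\rho)=\mathbf{E}\,\alpha(\Gamma[\rho])$ is
  non-decreasing. Restricting a largest independent set of $\Gamma$ gives
  $f(\rho)\geq c\rho\sqrt e$. Deleting one end of each surviving edge gives
  $f(\rho)\geq\rho v-\rho^2e$.

  If $\rho\leq v/(2e)$, the second bound yields $f(\rho)\geq\rho v/2$,
  which suffices since $\rho v\geq1$. Otherwise,
  $f(\rho)\geq f(v/(2e))\geq v^2/(4e)$, and hence
  \[
    f(\rho)^3\geq(c\rho\sqrt e)^2\,\frac{v^2}{4e}
    =\frac{(c\rho v)^2}{4}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-algebraic}]
  Let $d=\dim R$. We use the Lang--Weil estimate in the following form,
  which is a consequence of the trace formula and of Deligne's
  theorem~\cite{weil2}: a geometrically irreducible variety $Z$ of
  dimension $d$ over a field with $r$ elements has $r^d+O(r^{d-1/2})$
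  rational points, where the implicit constant is at most the sum of the
  compactly supported Betti numbers of $Z_{\bar k}$. The intersection of
  $R$ with the diagonal has dimension less than $d$, so
  $e=(\frac12+o(1))q^d$.

  Let $k'=k_{n/2}$ and $r=q^{1/2}$. The Frobenius $\sigma$ relative to $k'$
  is an automorphism of $\Gamma$ with $\sigma^2=1$. Since $R$ is
  quasi-projective, we may twist $R_{k'}$ by the involution
  $(x,y)\mapsto(y,x)$ along the extension $k_n/k'$. This gives a variety
  $R'$ over $k'$, isomorphic to $R$ over $\bar k$, with
  \[
    R'(k')=\{(x,y)\in R(\bar k)\,\mid\,(\sigma y,\sigma x)=(x,y)\}.
  \]
  In other words, $R'(k')$ is in bijection with the set of $x\in V(k_n)$
  such that $(x,\sigma x)\in R(k_n)$. There are $r^d+O(r^{d-1/2})$ such
  vertices, with an implicit constant independent of $n$. Those fixed by
  $\sigma$ give $k'$-points of $R$ on the diagonal, and there are
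  $O(r^{d-1})$ of them. By Lemma~\ref{lm-involution},
  \[
    \alpha(\Gamma)\geq\bigl(\tfrac12+o(1)\bigr)q^{d/2}
    =(1+o(1))\sqrt{e/2}.
  \]
  This proves (1), and (2) follows from Lemma~\ref{lm-sampling}.

  The graphs in Theorem~\ref{th-main}\,(1) have $e=(\frac12+o(1))q^3$ and
  $\alpha\geq(\frac14+o(1))q^{3/2}$. So Lemma~\ref{lm-sampling} applies to
  them with $c=1/3$ once $q$ is large.
\end{proof}

\end{document}
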